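# On the Critical Temperature for the Coverage of Likelihood Credible Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a model that may not be identified, a simple way to form a confidence set is to keep every parameter value whose likelihood exceeds a posterior quantile of the likelihood. This is known to be valid in regular models and in a few non-regular classes. We study general singular and nonparametric models, and show that the answer depends on the power $\beta$ of the likelihood in the posterior. For $\beta<1/2$, coverage holds once the cutoff is lowered by an explicit constant that depends on neither the model nor the prior. The guarantee holds in finite samples for Gaussian mean models with arbitrary priors. It holds asymptotically for i.i.d. models under posterior consistency and a one-sided Lindeberg condition, with no assumption on identification, dimension or entropy. For every $\beta>1/2$, including the ordinary posterior, coverage is exponentially small in the dimension in a rank-one matrix model with a uniform prior.

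MSC2020 Classification Codes: 62F15, 62F25, 62G15.

## 1 Introduction

Inference from the posterior distribution of the likelihood goes back to Dempster (1974) and Aitkin (1997). Chen, Christensen and Tamer (2018) developed it into a confidence procedure for models that need not be identified. One draws from the posterior, records a lower quantile of the likelihood values, and reports all parameter values above that quantile. They proved exact asymptotic coverage of the identified set when the log-likelihood is locally quadratic in a finite-dimensional reduced-form parameter. They proved conservative coverage when that parameter ranges locally over a convex cone.

The appeal of the procedure is that the user need not know the local geometry of the model. However, mixtures, low-rank models and neural networks do not in general have the geometry that the proofs require. To our knowledge, it has not been known whether the procedure is valid in such models, or whether one correction can make it valid in all of them. In this paper we answer the first question negatively and the second positively.

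Let $\mathbf D=(X_1,\dots,X_n)$ be an i.i.d. sample from $P=P_{\theta_0}$. The model $\{P_\theta:\theta\in\Theta\}$ has jointly measurable densities $p_\theta$, with the same version used for equal distributions. The identified set is $\Theta_I=\{\theta:P_\theta=P\}$. Write
$$L_n(\theta)=\sum_{i=1}^n\log p_\theta(X_i),\qquad \Lambda_\theta=L_n(\theta)-L_n(\theta_0),\qquad Z(q)=\int e^{q\Lambda_\theta}\,\pi(d\theta),$$
where $\pi$ is the prior. The posterior at inverse temperature $\beta>0$ is
$$\Pi_\beta(d\theta|\mathbf D)=e^{\beta\Lambda_\theta}\pi(d\theta)/Z(\beta).$$
For a credibility level $\gamma\in(0,1)$ and an enlargement $t\ge0$, define
$$\zeta_\gamma=\sup\{z:\Pi_\beta(L_n\ge z|\mathbf D)\ge\gamma\},\qquad \mathcal C(\gamma,t)=\{\theta:L_n(\theta)\ge\zeta_\gamma-t\}.$$
Procedure 1 of Chen et al. (2018) is the case $\beta=1$, $t=0$. Under a uniform prior, $\mathcal C(\gamma,0)$ is a highest posterior density (HPD) set.

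### 1.1 One correction works for very different models

Our main result is that, for $\beta<1/2$, the enlargement
$$t(\alpha,\gamma)=\frac{1}{1-2\beta}\log\frac1{\alpha\gamma}\tag{1}$$
gives coverage at least $1-\alpha$. The resulting set needs no sample splitting, likelihood maximization or marginal likelihood. Two groups of examples show the scope of the result.

**Example 1. Singular parametric models.** Section 4 treats all models with an analytic log-likelihood on a compact parameter space.

1. *On the temperature:* The enlargement (1) is valid throughout this class when $\beta<1/2$. When $\beta>1/2$, no model-free enlargement is valid, even for uniform priors.
2. *On inflation:* For the ordinary posterior, multiplying the likelihood ratio critical value by a fixed factor does not restore coverage either.

**Example 2. Partial identification and nonparametric mixtures.** Section 5 treats two further classes.

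1. *On uniformity:* For discrete outcomes, coverage is uniform over true parameters whose nonzero cell probabilities are bounded below. The structural model only has to be continuous on a compact space.
2. *On infinite dimension:* The same constant (1) works for normal location mixtures with an unrestricted mixing distribution, for instance under a Dirichlet process prior.

### 1.2 Related works

Chen et al. (2018) is the closest work. Besides the cases above, they treat expansions with an additional non-quadratic term, parameter-dependent support, moment criteria and subvectors. We consider only their procedure for the full parameter. Watanabe (2009) gives the posterior asymptotics of analytic singular models, where the limit laws depend on the singularity.

Coverage of inflated nonparametric credible balls has been proved for particular priors and classes of truths (Szabó, van der Vaart and van Zanten 2015; Rousseau and Szabó 2020). Kleijn (2021) gives general enlargements that depend on the prior and on a concentration rate. L'Huillier et al. (2023) study the coverage of tempered posteriors through Bernstein–von Mises theorems.

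Two non-Bayesian constructions are valid in finite samples without regularity. The mixture likelihood ratio set of Robbins (1970) needs the marginal likelihood and loses a factor $\sqrt{\log n}$ in radius in regular models. Universal inference (Wasserman, Ramdas and Balakrishnan 2020) splits the sample. Our question is different, since we ask when the posterior itself supplies a valid cutoff.

The value $1/2$ appears in Leung and Barron (2006), whose risk identity for Gaussian exponential weights is a statement about expectations. Maurer (2024) proves prior-free deviation bounds for Gibbs posteriors, but these do not give a bound of order one on $\Lambda$. Our Gaussian result bounds a ratio of tempered marginal likelihoods, the type of ratio used in the fractional Bayes factor of O'Hagan (1995).

### 1.3 Organization of the paper

Section 2 defines the coverage properties and treats Gaussian models. Section 3 gives the general theorem. Sections 4 and 5 contain the applications and the negative results. Section 6 is a discussion, and Section 7 contains the proofs.

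We write $Pf=\int f\,dP$ and $x_-=\max(-x,0)$. Put
$$\ell_\theta=\log(p_\theta/p_{\theta_0}),\qquad w_\theta=e^{\ell_\theta/2}-1,\qquad T_{\theta,\eta}=\ell_\theta^2\,I(\ell_\theta<-\eta).$$
The squared Hellinger distance is $h^2(\theta)=-2Pw_\theta$, and the Kullback–Leibler divergence is $K(\theta)=-P\ell_\theta$. The letter $C$ denotes a constant that may change between lines.

## 2 Coverage Properties

### 2.1 Tail bound and coverage

Let $0<\beta<1/2$. The first property says that a posterior draw rarely fits the data much better than the truth does.

**Property 1.** For every $t\ge0$, $\limsup_n \mathrm E\,\Pi_\beta(\Lambda>t|\mathbf D)\le e^{-(1-2\beta)t}$.

**Property 2.** For all $\alpha,\gamma\in(0,1)$, $\liminf_n\Pr\{\Theta_I\subseteq\mathcal C(\gamma,t(\alpha,\gamma))\}\ge1-\alpha$.

**Property 3.** For every $\gamma\in(0,1)$, $\Pr\{\Theta_I\subseteq\mathcal C(\gamma,0)\}\to1$.

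**Proposition 1.** *For any $\beta>0$,*
$$\Pr\{\Theta_I\not\subseteq\mathcal C(\gamma,t)\}\le\gamma^{-1}\,\mathrm E\,\Pi_\beta(\Lambda>t|\mathbf D).$$
*Conversely, $\mathcal C(\gamma,t)$ is disjoint from $\Theta_I$ whenever $\Pi_\beta(\Lambda>t|\mathbf D)>\gamma$.*

Thus Property 1 implies Property 2. The displayed bound also holds if $\zeta_\gamma$ is computed from the empirical distribution of any number of posterior draws, which may be dependent.

### 2.2 Gaussian models

The following inequality compares a Gaussian partition function at two temperatures.

**Proposition 2.** *Let $\xi\sim N(0,I_N)$, $G_\theta=v_\theta^\top\xi$ and $\sigma_\theta=\|v_\theta\|$. Let $0<a<b$, and let $\nu$ be a $\sigma$-finite measure for which the denominator below is almost surely positive and finite. Then*
$$\mathrm E\,\frac{\int\exp\{bG_\theta-(b^2-a^2)\sigma_\theta^2/2\}\,\nu(d\theta)}{\int\exp(aG_\theta)\,\nu(d\theta)}\le1 .$$

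**Theorem 1.** *Suppose we observe one vector $X\sim N(\mu_\theta,I_N)$, where $\theta\mapsto\mu_\theta$ is any measurable map.*

*(a) For $\beta<1/2$, every $\theta_0$ and every prior,*
$$\mathrm E\{Z(1-\beta)/Z(\beta)\}\le1,\qquad \mathrm E\,\Pi_\beta(\Lambda>t|\mathbf D)\le e^{-(1-2\beta)t}.$$

*(b) For $t>0$, let $\Psi_\beta(t)$ be the supremum of $\mathrm E\,\Pi_\beta(\Lambda>t|\mathbf D)$ over all such models and priors. Then*
$$\Psi_\beta(t)\ge1-\Phi\big(\sqrt{2(1-2\beta)t}\big)\quad\text{for }\beta\le1/2,\qquad \Psi_\beta(t)=1\quad\text{for }\beta>1/2,$$
*where $\Phi$ is the standard normal distribution function.*

Hence a prior-free tail bound exists if and only if $\beta<1/2$, and the exponent $1-2\beta$ cannot be improved. Part (a) does not require the prior to put any mass near the truth. By conditioning on the design, it covers every nonlinear regression model with Gaussian errors of known variance.

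## 3 General Models and Arbitrary Priors

In this section $\beta\in(0,1/2)$ is fixed, while the model, $\theta_0$ and $\pi$ may change with $n$. We divide the parameter space according to the size of $nh^2$ and bound the posterior separately on each piece.

### 3.1 Bounding the tail: near the truth

**Proposition 3.** *Fix $R<\infty$. Suppose the prior is concentrated on sets $B_n$ on which $nh^2\le R$, and that $\sup_{\theta\in B_n}nPT_{\theta,\eta}\to0$ for every $\eta>0$. Then Property 1 holds.*

The process $\Lambda$ need not converge on $B_n$. The proof replaces the prior by a fixed number of points, so that only finite-dimensional limits are needed.

### 3.2 Bounding the tail: away from the truth

**Proposition 4.** *There are $\eta,c_0\in(0,1]$ and $C<\infty$, depending only on $\beta$, with the following property. If $R\ge1$, and the prior is concentrated on a set where*
$$R\le nh^2(\theta)\le2R,\qquad nPT_{\theta,\eta}\le c_0R,$$
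*then $\mathrm E\,\Pi_\beta(\Lambda\ge0|\mathbf D)\le C/R$.*

This bound is nonasymptotic and involves no measure of complexity.

### 3.3 The general theorem

We assume that there are nonrandom measurable sets $\Theta_n\subseteq\Theta$ such that:

- **(A1)** $\pi(\Theta_n)>0$ and $\Pi_\beta(\Theta_n^c|\mathbf D)=o_p(1)$.
- **(A2)** For every $\eta>0$, $\displaystyle\sup_{\theta\in\Theta_n}\frac{nPT_{\theta,\eta}}{1+nh^2(\theta)}\to0$.

(A1) is a consistency condition. (A2) is a Lindeberg condition on the lower tail of $\ell_\theta$ only, and the supremum is outside the expectation. Large positive values of $\ell_\theta$, which are typical of mixtures, are unrestricted.

**Theorem 2.** *Let $0<\beta<1/2$. Under (A1) and (A2), Properties 1 and 2 hold. If also $\Pi_\beta(nh^2\le R|\mathbf D)=o_p(1)$ for every $R$, then Property 3 holds.*

So no enlargement is needed when the posterior stays farther than $n^{-1/2}$ from the truth, as is usual in nonparametric problems. Section 7.3 shows that (A2) cannot be omitted at any temperature.

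### 3.4 Checking the conditions and the size of the set

The next proposition uses the standard moment argument for tempered posteriors (Zhang 2006; Bhattacharya, Pati and Yang 2019).

**Proposition 5.** *Suppose $n\epsilon_n^2\ge1$ and*
$$\int e^{-\beta nh^2/2}\,d\pi\le e^{Cn\epsilon_n^2}\,\pi(K\le\epsilon_n^2).\tag{2}$$
*Then $\Pi_\beta(h>M_n\epsilon_n|\mathbf D)=o_p(1)$ for every $M_n\to\infty$. Moreover, for fixed $\gamma$ and $t$, $\Pr\{\theta_n\in\mathcal C(\gamma,t)\}\to0$ for every nonrandom sequence with $h(\theta_n)/\epsilon_n\to\infty$.*

The left side of (2) is at most one, so the usual prior mass condition implies (2). For a fixed model, truth and prior, it is enough to check the following.

- **(B1)** $\pi(h<\epsilon)>0$ for every $\epsilon>0$.
- **(B2)** For every $\eta>0$, $PT_{\theta,\eta}=o(h^2(\theta))$ uniformly as $h(\theta)\to0$.

**Corollary 1.** *Under (B1) and (B2), Properties 1 and 2 hold for every $\beta<1/2$. If also $\pi(h\le2\epsilon)\le C\pi(h\le\epsilon)$ for all $\epsilon>0$, then (2) holds with $\epsilon_n=n^{-1/2}$.*

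## 4 Singular Analytic Models

We call a model *analytic* if $\Theta\subset\mathbb R^d$ is compact and $\theta\mapsto\ell_\theta$ extends to a real-analytic map from an open neighborhood of $\Theta$ into $L^4(P)$. This is the type of model studied by Watanabe (2009). The identified set and the Fisher information are unrestricted.

**Theorem 3.** *In every analytic model, for every prior with $\theta_0$ in its support and every $\beta<1/2$, Properties 1 and 2 hold.*

Suppose further that $\Theta$ is defined by finitely many analytic inequalities and that the prior has a smooth positive density. Then $\pi(K\le\epsilon)$ has the exact order $\epsilon^\lambda(\log1/\epsilon)^{m-1}$ for some constants $\lambda,m$ (Watanabe 2009, Theorem 7.1). Since $h^2\le K\le4h^2$ for small $h$, the doubling condition of Corollary 1 follows. The set therefore excludes alternatives at the rate $n^{-1/2}$, with no logarithmic loss.

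For the converse we use the canonical form of rank-one regression:
$$X_i=uv^\top+E_i\in\mathbb R^{p\times p},\qquad \|u\|\le1,\quad\|v\|=1.\tag{3}$$
The entries of $E_i$ are independent $N(0,1)$. The prior on $(u,v)$ is uniform, and the true $u$ is zero. This model is analytic.

**Theorem 4.** *(a) For every $\beta>1/2$ there are $c>0$ and $p_0$ such that, in model (3) with $p\ge p_0$ and any $\gamma\le1-e^{-cp}$,*
$$\limsup_{n\to\infty}\Pr\{\theta_0\in\mathcal C(\gamma,cp)\}\le e^{-cp}.$$

*(b) Let $\beta=1$ and $\widehat L=\sup_\theta L_n(\theta)$. For any $\kappa\ge1$, $t\ge0$, $\gamma\in(0,1)$ and $\epsilon>0$, there is an analytic model with a uniform prior in which*
$$\limsup_{n\to\infty}\Pr\{\widehat L-L_n(\theta_0)\le\kappa(\widehat L-\zeta_\gamma)+t\}\le\epsilon .$$

With $\beta=1$, part (a) shows that HPD sets, and hence Procedure 1 of Chen et al. (2018), can have almost no coverage. This does not contradict their results, because the cone of rank-one matrices is not convex. Theorems 3 and 4 together identify $1/2$ as the critical inverse temperature for analytic models.

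## 5 Partial Identification and Nonparametric Mixtures

### 5.1 Discrete outcomes

Entry games, missing data models and latent class models often have finitely many outcomes. Their cell probabilities can be complicated, non-smooth functions of a partially identified parameter.

**Theorem 5.** *Let the sample space be finite, $\Theta$ a compact metric space, $\theta\mapsto p_\theta$ continuous, and $\pi$ a prior with full support. For $c>0$, let $\Theta(c)$ be the set of parameters whose nonzero cell probabilities are all at least $c$. For $\beta<1/2$,*
$$\liminf_{n\to\infty}\ \inf_{\theta_0\in\Theta(c)}\Pr{}_{\theta_0}\{\Theta_I\subseteq\mathcal C(\gamma,t(\alpha,\gamma))\}\ge1-\alpha .$$

### 5.2 Normal mixtures

Let $\theta$ range over all probability measures on $\mathbb R$, and let $p_\theta(x)=\int\phi(x-\mu)\,\theta(d\mu)$, where $\phi$ is the standard normal density. The maximized likelihood ratio diverges even in a two-component submodel (Hartigan 1985).

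**Theorem 6.** *If $\theta_0$ has compact support and belongs to the weak support of $\pi$, then Properties 1 and 2 hold for every $\beta<1/2$.*

This covers overfitted finite mixtures, priors on the number of components, and Dirichlet process mixtures. The prior locations may be unbounded, and no tail condition is imposed on them.

## 6 Discussion

We have shown that likelihood credible sets admit a model-free coverage guarantee below $\beta=1/2$ and admit none above it. At $\beta=1/2$ the tail bound fails, and the example in the proof of Theorem 1(b) also defeats any fixed enlargement for $\gamma<1/2$. We have not decided whether a fixed enlargement works at exactly $\beta=1/2$ when $\gamma\ge1/2$.

The guarantee is conservative in regular models. For $X\sim N(\theta,I_d)$ with a flat prior, $\mathcal C(\gamma,t)$ is a ball of squared radius $\chi^2_{d,\gamma}/\beta+2t$, where $\chi^2_{d,\gamma}$ is the $\gamma$-quantile of $\chi^2_d$. As $d\to\infty$, its ratio to the classical squared radius tends to $1/\beta$, which can be taken close to 2. The corresponding ratios for universal inference are 4 with one split and about $3/2$ after averaging over many splits (Dunn et al. 2023).

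Outside Gaussian models our guarantee is asymptotic and uses independence. Theorems 3 and 6 are pointwise in $\theta_0$. Proposition 5 excludes each distant alternative, but a bound on the diameter would also require an entropy condition.

The proof of Theorem 2 uses the likelihood structure only through $Pe^{\ell_\theta}\le1$. It therefore also gives coverage of $\theta_0$ for quasi-posteriors whose scaled excess loss $-\ell_\theta$ satisfies this inequality, together with (A1) and (A2). The inequality is the central condition of van Erven et al. (2015).

## 7 Technical Details

We often omit the index $\theta$. Since $Pe^\ell\le1$, we have $Pw^2\le h^2$. For $0<\eta\le1$, considering $\ell\ge-1$ and $\ell<-1$ separately gives
$$\ell^2\le7w^2+T_\eta,\qquad 0\le2w-\ell\le2w^2+T_\eta .$$
Consequently
$$P\ell^2\le7h^2+PT_\eta,\qquad h^2\le K\le3h^2+PT_\eta.\tag{4}$$
For $0<q\le1/2$, Jensen's inequality gives
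$$\mathrm Ee^{q\Lambda}\le(1-h^2/2)^{2qn}\le e^{-qnh^2}.\tag{5}$$

### 7.1 Proof of propositions

**Proof of Proposition 1.** The function $L_n$ is constant on $\Theta_I$, and $\Pi_\beta(L_n\ge\zeta_\gamma|\mathbf D)\ge\gamma$. If $L_n(\theta_0)<\zeta_\gamma-t$, then $\Pi_\beta(\Lambda>t|\mathbf D)\ge\gamma$, and Markov's inequality applies.

Conversely, if $\Pi_\beta(\Lambda>t|\mathbf D)>\gamma$, then $\Pi_\beta(\Lambda\ge t'|\mathbf D)\ge\gamma$ for some $t'>t$. Hence $\zeta_\gamma-t>L_n(\theta_0)$. ∎

**Proof of Proposition 2.** Let $U_\rho f(\xi)=\mathrm E\{f(\rho\xi+\sqrt{1-\rho^2}\,\xi')\,|\,\xi\}$, where $\xi'$ is an independent copy of $\xi$. These Markov operators are symmetric under the Gaussian measure, and $U_\rho U_{\rho'}=U_{\rho\rho'}$.

Let $f$ be the numerator. Since $U_{a/b}e^{bG}=\exp\{aG+(b^2-a^2)\sigma^2/2\}$, the denominator equals $U^2f$ with $U=U_{\sqrt{a/b}}$. In particular, $0<Uf<\infty$ almost surely. Jensen's inequality and symmetry give
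$$\mathrm E\frac{f}{U^2f}\le\mathrm E\Big[f\cdot U\Big(\frac1{Uf}\Big)\Big]=\mathrm E\frac{Uf}{Uf}=1.\qquad∎$$

The last step is the averaging over splits of Wasserman et al. (2020), applied to the Gaussian splitting used in data fission (Leiner et al. 2025). On finite spaces, the inequality $\mathrm E(f/U^2f)\le1$ is related to the maximum diversity theorem of Leinster and Meckes (2016).

To prove Proposition 3, we extend the Gaussian inequality to allow upward jumps.

**Lemma 1.** *Let $Y$ be an infinitely divisible vector in $\mathbb R^m$ whose Lévy measure $\nu$ is concentrated on $[0,\infty)^m$. Suppose $\mathrm Ee^{Y_k}\le1$ for all $k$. For $0<\beta<1/2$, put*
$$S(y)=\sum_ke^{(1-\beta)y_k}\Big/\sum_ke^{\beta y_k}.$$
*Then $\mathrm ES(Y)\le1$.*

*Proof.* Put $a=\beta$ and $b=1-\beta$. Write $Y=G+J$, where $G$ is centered Gaussian with variances $\sigma_k^2$, and $J$ is independent of $G$ and has no Gaussian part.

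Since $\mathrm Ee^{J_k}<\infty$, the Lévy–Khintchine formula for $\mathrm Ee^{z^\top J}$ holds at $z=iu+qe_k$ for $0\le q\le1$ (Sato 1999, Theorem 25.17). Thus $\chi_k(q)=\log\mathrm Ee^{qJ_k}$ satisfies
$$\chi_k(q)=q\chi_k(1)+\int\{e^{qy_k}-1-q(e^{y_k}-1)\}\,\nu(dy),\qquad\chi_k(1)\le-\sigma_k^2/2 .$$
For $x\ge0$, convexity of $\sinh$ gives
$$e^{bx}-e^{ax}=2e^{x/2}\sinh\{(b-a)x/2\}\le(b-a)(e^x-1).$$
As $b-a=b^2-a^2$, we obtain
$$\chi_k(b)-\chi_k(a)\le-(b^2-a^2)\sigma_k^2/2.\tag{6}$$

Let $Q_{k,q}$ be the law of $J$ tilted by $e^{qJ_k-\chi_k(q)}$. The ratio of the characteristic functions of $Q_{k,b}$ and $Q_{k,a}$ is
$$\exp\int(e^{iu^\top y}-1)(e^{by_k}-e^{ay_k})\,\nu(dy).$$
The measure $(e^{by_k}-e^{ay_k})\nu(dy)$ is nonnegative, lives on $[0,\infty)^m$, and integrates $\min(1,\|y\|)$. So this ratio is the characteristic function of the sum of the points of a Poisson process in $[0,\infty)^m$. It follows that $Q_{k,b}$ stochastically dominates $Q_{k,a}$ in the coordinatewise order.

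Given $G$, the function $1/\sum_je^{a(G_j+J_j)}$ is decreasing in $J$. Applying the domination to each term of the numerator of $S$, and then (6), gives
$$\mathrm ES(Y)\le\mathrm E\,\frac{\sum_ke^{aJ_k}\exp\{bG_k-(b^2-a^2)\sigma_k^2/2\}}{\sum_ke^{aJ_k}e^{aG_k}}.$$
Conditionally on $J$, Proposition 2 bounds the right side by one. ∎

**Proof of Proposition 3.** By (4), $\mathrm E\Lambda_\theta^2\le C$ uniformly on $B_n$ for large $n$. Write $Z=Z(\beta)$ and $N=\int e^{\beta\Lambda}I(\Lambda>t)\,d\pi$. Jensen's inequality gives $Z\ge\exp(\beta\int\Lambda\,d\pi)$. Hence $\Pr(Z<\delta)\le C/(\log\delta)^2$ for $0<\delta<1$.

Draw $\theta_1,\dots,\theta_m$ independently from the prior, independently of the data. Define $\widehat Z$ and $\widehat N$ by replacing the prior with their empirical measure. Since $\mathrm Ee^{2\beta\Lambda}\le1$, both $\mathrm E|\widehat Z-Z|$ and $\mathrm E|\widehat N-N|$ are at most $m^{-1/2}$. Both $N/Z$ and $\widehat N/\widehat Z$ lie in $[0,1]$, so
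$$\mathrm E\Big|\frac NZ-\frac{\widehat N}{\widehat Z}\Big|\le\frac C{(\log\delta)^2}+\frac2{\delta\sqrt m}.$$
Given $\epsilon>0$, choose $\delta$ and then $m$, not depending on $n$, to make the right side at most $\epsilon$.

Also $\widehat N/\widehat Z\le\min\{1,e^{-(1-2\beta)t}S(\Lambda_{\theta_1},\dots,\Lambda_{\theta_m})\}$. Hence, for each large $n$, there are nonrandom points $\theta_{n,1},\dots,\theta_{n,m}\in B_n$ such that $Y_n=(\Lambda_{\theta_{n,k}})_{k\le m}$ satisfies
$$\mathrm E(N/Z)\le\epsilon+\mathrm E\min\{1,e^{-(1-2\beta)t}S(Y_n)\}.\tag{7}$$

The sequence $Y_n$ is tight. Consider any subsequence along which it converges in law, say to $Y$. Each $Y_n$ is a sum of $n$ i.i.d. vectors. Therefore $Y$ is infinitely divisible, and $n$ times the law of one summand converges vaguely on $\mathbb R^m\setminus\{0\}$ to the Lévy measure of $Y$ (Kallenberg 2002, Chapter 15).

For every $\eta>0$,
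$$nP(\ell_{\theta_{n,k}}<-\eta)\le\eta^{-2}nPT_{\theta_{n,k},\eta}\to0 .$$
So the Lévy measure is concentrated on $[0,\infty)^m$. Fatou's lemma gives $\mathrm Ee^{Y_k}\le1$. The function inside the last expectation in (7) is bounded and continuous, so Lemma 1 yields
$$\limsup_n\mathrm E(N/Z)\le\epsilon+e^{-(1-2\beta)t}.$$
Let $\epsilon\to0$. ∎

For Proposition 4 we need a bound on the effect of one observation. Put
$$\delta=1/2-\beta,\qquad s=1/4+\beta/2,$$
so that $s-\beta=1/2-s=\delta/2$ and $4s-1=2\beta$.

**Lemma 2.** *There are $\eta\in(0,1]$ and $C_1$, depending only on $\beta$, with the following property. Let $\ell$ be a real function on a probability space with expectation $\mu$, and suppose $\mu(e^\ell)+\mu(\ell_-^2)<\infty$. With $w=e^{\ell/2}-1$ and $T=\ell^2I(\ell<-\eta)$,*
$$\frac{\mu(\ell e^{s\ell})}{\mu(e^{s\ell})}\le2\mu(w)+(1-\delta)\mu(w^2)+C_1\mu(T).\tag{8}$$

*Proof.* Let $V=\mu(e^{s\ell})$ and $V_0=(1+s\delta/2)^{-1}$. Denote the left side of (8) by $\bar\ell$.

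*Case 1: $V\ge V_0$.* The function $\psi(x)=x\log x-x+1$ satisfies $0\le\psi(x)\le(x-1)^2$. Thus $\psi(e^{s\ell})\le w^2$. Using $(V-1)/V\le V-1$, we get
$$s\bar\ell=\frac{\mu\{\psi(e^{s\ell})\}+V-1}{V}\le\Big(1+\frac{s\delta}2\Big)\mu\{\psi(e^{s\ell})\}+V-1\le s\mu(\ell e^{s\ell})+\frac{s\delta}2\mu(w^2).$$
Now $\ell e^{s\ell}=g(w)$, where $g(w)=2(1+w)^{2s}\log(1+w)$. We have $g(0)=0$, $g'(0)=2$ and
$$g''(w)=2(1+w)^{2s-2}\{2\beta-2s(1-2s)\log(1+w)\}.$$
So $g''\le4\beta$ for $w\ge0$. By continuity, $g''\le4\beta+\delta$ on $\{\ell\ge-\eta\}$ if $\eta$ is small enough. On $\{\ell<-\eta\}$ we have $g\le0\le2w+2T/\eta^2$. Therefore, everywhere,
$$g(w)\le2w+(2\beta+\delta/2)w^2+2T/\eta^2 .$$
Since $2\beta+\delta=1-\delta$, this proves (8).

*Case 2: $V<V_0$.* Let $A=\mu(\ell_-)$. Jensen's inequality gives $-\log V\le sA$, so $A\ge A_0=-s^{-1}\log V_0>0$. Decrease $\eta$ if necessary so that $\eta^2\le A_0^2/2$. Then
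$$\mu(T)\ge\mu(\ell_-^2)-\eta^2\ge A^2/2,$$
and hence $1+A\le C\mu(T)$. Jensen's inequality under the law tilted by $e^{s\ell}$ gives
$$\frac\delta2\,\bar\ell\le\log\frac{\mu(e^{\ell/2})}{V}\le\mu(w)+sA .$$
Finally, $(2/\delta)\mu(w)\le2\mu(w)+(1-\delta)\{\mu(w)\}^2+C$, and $\{\mu(w)\}^2\le\mu(w^2)$. Together these inequalities give (8). ∎

**Proof of Proposition 4.** Take $\eta$ from Lemma 2 and $c_0=\min\{1,\delta/(2C_1)\}$. Let $F=\log Z(s)-\log Z(\beta)$. Since $s>\beta$,
$$\Pi_\beta(\Lambda\ge0|\mathbf D)\le\min(1,e^F).\tag{9}$$
Each $\log Z(q)$, $q\in\{\beta,s\}$, is square integrable, because $\mathrm EZ(q)\le1$ and $\log Z(q)\ge q\int\Lambda\,d\pi$. Let $\mu_q$ be the posterior at inverse temperature $q$ based on $X_1,\dots,X_{n-1}$. It is independent of $X_n$.

*Mean of $F$.* We use a leave-one-out identity, as in stability analysis (Bousquet and Elisseeff 2002). By convexity of $\log Z$ and symmetry in the observations,
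$$\mathrm EF\le\frac\delta2\,\mathrm E\int\Lambda\,d\Pi_s(\cdot|\mathbf D)=\frac{\delta n}2\,\mathrm E\,\frac{\mu_s\{\ell(X_n)e^{s\ell(X_n)}\}}{\mu_s\{e^{s\ell(X_n)}\}}.$$
The last ratio is integrable, since it lies between $\mu_s\{\ell(X_n)\}$ and the right side of (8). Apply (8) and integrate over $X_n$, using $2Pw=-h^2$ and $Pw^2\le h^2$. This gives
$$\mathrm EF\le\frac\delta2\,\mathrm E\mu_s(-\delta nh^2+C_1nPT_\eta)\le-\delta^2R/4 .$$

*Variance of $F$.* The Efron–Stein inequality states that $\operatorname{Var}f\le\sum_i\mathrm E(f-f_i)^2$ whenever $f_i$ does not depend on $X_i$ (Boucheron, Lugosi and Massart 2013, Theorem 3.1). Deleting $X_n$ changes $\log Z(q)$ by $\log\mu_q\{e^{q\ell(X_n)}\}$. This quantity lies between $-\mu_q(\ell_-)$ and $\mu_q(|w|)$, both evaluated at $X_n$. By (4),
$$\operatorname{Var}\log Z(q)\le n\,\mathrm E\mu_q(Pw^2+P\ell^2)\le17R .$$
Thus $\operatorname{Var}F\le68R$.

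Chebyshev's inequality gives $\Pr(F>-\delta^2R/8)\le C/R$. By (9),
$$\mathrm E\,\Pi_\beta(\Lambda\ge0|\mathbf D)\le e^{-\delta^2R/8}+C/R,$$
which proves the result. ∎

**Proof of Proposition 5.** Let $B=\{K\le\epsilon_n^2\}$. Since $\Pr(\Lambda>x)\le e^{-x}$, we have $\mathrm E\Lambda_-\le1+nK$. Jensen's inequality on $B$ and Markov's inequality give
$$Z(\beta)\ge\pi(B)\exp\{-O_p(n\epsilon_n^2)\}.$$
By (2) and (5),
$$\mathrm E\int_{h>M_n\epsilon_n}e^{\beta\Lambda}\,d\pi\le e^{(C-\beta M_n^2/2)n\epsilon_n^2}\pi(B),\qquad \mathrm EZ(\beta/2)\le e^{Cn\epsilon_n^2}\pi(B).$$
The first bound proves the contraction claim. The second gives
$$\Pi_\beta(\Lambda<-u|\mathbf D)\le e^{-\beta u/2}Z(\beta/2)/Z(\beta)\le\exp\{-\beta u/2+O_p(n\epsilon_n^2)\}.$$
Therefore $\zeta_\gamma\ge L_n(\theta_0)-O_p(n\epsilon_n^2)$. On the other hand, (5) gives $\Pr\{\Lambda_{\theta_n}\ge-nh^2(\theta_n)/2\}\le e^{-nh^2(\theta_n)/4}\to0$. The last claim follows. ∎

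### 7.2 Proof of theorems

**Proof of Theorem 1.** (a) With $v_\theta=\mu_\theta-\mu_{\theta_0}$, we have $\Lambda_\theta=G_\theta-\sigma_\theta^2/2$. Apply Proposition 2 with $a=\beta$, $b=1-\beta$ and $d\nu=e^{-\beta\sigma_\theta^2/2}d\pi$. Since $b^2-a^2=b-a$, the ratio there is $Z(1-\beta)/Z(\beta)$. The tail bound follows from
$$\Pi_\beta(\Lambda>t|\mathbf D)\le e^{-(1-2\beta)t}Z(1-\beta)/Z(\beta).$$

(b) We use the random energy model of Derrida (1981). Put the uniform prior on the means $0,re_1,\dots,re_N$, with true mean zero. The nontrivial log-likelihood ratios are i.i.d. $N(-r^2/2,r^2)$. As $N\to\infty$, the law of large numbers gives
$$\Pi_\beta(\Lambda>t|\mathbf D)\to1-\Phi\{t/r+(1/2-\beta)r\}\quad\text{almost surely.}$$
For $\beta<1/2$, take $r^2=2t/(1-2\beta)$. For $\beta\ge1/2$, let $r\to\infty$. ∎

**Proof of Theorem 2.** Fix $R\ge1$. Partition $\Theta_n$ into
$$B_n=\Theta_n\cap\{nh^2<R\},\qquad S_{n,j}=\Theta_n\cap\{2^jR\le nh^2<2^{j+1}R\},\quad j\ge0,$$
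and discard the pieces of prior mass zero.

The posterior is a mixture of its conditional versions on these pieces and on $\Theta_n^c$. As in Proposition 1 of Jiang and Li (2019), conditioning on $\Theta_n$ changes any posterior probability by at most $\Pi_\beta(\Theta_n^c|\mathbf D)$. Bounding the remaining mixture weights by one gives
$$\Pi_\beta(\Lambda>t|\mathbf D)\le\Pi_\beta(\Theta_n^c|\mathbf D)+\Pi_\beta(\Lambda>t|B_n,\mathbf D)+\sum_{j\ge0}\Pi_\beta(\Lambda\ge0|S_{n,j},\mathbf D).\tag{10}$$
Each conditional posterior is the posterior for the corresponding conditional prior.

By (A2), Proposition 3 applies on $B_n$. For large $n$, (A2) also gives $nPT_{\theta,\eta}\le c_0(1+nh^2)/3$ throughout $\Theta_n$. So Proposition 4 applies on all the $S_{n,j}$ simultaneously, with $2^jR$ in place of $R$. Taking expectations in (10) and using (A1),
$$\limsup_n\mathrm E\,\Pi_\beta(\Lambda>t|\mathbf D)\le e^{-(1-2\beta)t}+2C/R .$$
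Letting $R\to\infty$ proves Property 1, and Proposition 1 gives Property 2.

For Property 3, take $t=0$ and replace the second term on the right of (10) by $\Pi_\beta(B_n|\mathbf D)=o_p(1)$. Then let $R\to\infty$ and apply Proposition 1. ∎

**Proof of Corollary 1.** By (4) and (B2), $K\le4h^2$ for small $h$. Hence (B1) gives $\pi(K\le\epsilon^2)>0$ for all $\epsilon>0$, and (2) holds for some $\epsilon_n\to0$. The sets $\Theta_n=\{h\le\sqrt{\epsilon_n}\}$ satisfy (A1) by Proposition 5, and (A2) by (B2).

Under the doubling condition, put $r=1/(2\sqrt n)$. Then
$$\int e^{-\beta nh^2/2}d\pi\le\pi(h\le r)\Big(1+\sum_{j\ge0}C^{j+1}e^{-\beta4^j/8}\Big).$$
For large $n$, $\{h\le r\}\subseteq\{K\le1/n\}$, which proves (2). ∎

**Proof of Theorem 3.** The map $\theta\mapsto e^{\ell_\theta/2}$ is continuous in probability on $\Theta$ and bounded in $L^2(P)$. So $h$ is continuous, and (B1) holds.

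The functions $m_2(\theta)=P\ell_\theta^2$ and $m_4(\theta)=P\ell_\theta^4$ are real-analytic near $\Theta$. We claim that $m_4=o(m_2)$ as $h\to0$. If not, compactness gives $\epsilon>0$ and a point $\theta_*\in\Theta$ with $h(\theta_*)=0$ in the closure of the semianalytic set $\{m_4>\epsilon m_2\}$. Note that $\ell_{\theta_*}=0$.

By the curve selection lemma (Łojasiewicz 1965), there is an analytic arc $\theta(u)$ with $\theta(0)=\theta_*$ that lies in this set for small $u>0$. Along the arc, $\ell_{\theta(u)}=u^k\{f+O(u)\}$ in $L^4(P)$, with $k\ge1$ and $f\ne0$. Then $m_4/m_2=O(u^{2k})$, a contradiction.

Now $PT_\eta\le m_4/\eta^2$. By (4), $m_2\le7h^2+m_4$, so $m_2\le8h^2$ for small $h$. This proves (B2), and Corollary 1 applies. ∎

**Proof of Theorem 4.** (a) Put $G=n^{-1/2}\sum_iX_i$ and $z=\sqrt n\,u$. The entries of $G$ are independent $N(0,1)$, so we may use the same $G$ for all $n$. Let $s_1\ge\dots\ge s_p$ be its singular values. Then
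$$\Lambda=z^\top Gv-\|z\|^2/2=s_1^2/2-H,\qquad H=\tfrac12\|z-Gv\|^2+\tfrac12Q(v),$$
where $Q(v)=s_1^2-\|Gv\|^2$.

Let $\Pi_\infty$ be the probability measure proportional to $e^{-\beta H}dz\,dv$ on $\mathbb R^p\times S^{p-1}$. The posterior is $\Pi_\infty$ conditioned on $\|z\|\le\sqrt n$, so it converges to $\Pi_\infty$ in total variation. Put $J(q)=\int e^{-qQ(v)/2}dv$. Exponential Markov's inequality and integration over $z$ give
$$\Pi_\infty(\Lambda\le t)\le e^{-(\beta-1/2)(s_1^2/2-t)}\,(2\beta)^{p/2}\,J(1/2)/J(\beta).\tag{11}$$

In the basis of right singular vectors, $Q$ is a nonnegative quadratic form in $y=(v_2,\dots,v_p)$. Under the uniform law on the sphere, $y$ has density $c_p(1-\|y\|^2)^{-1/2}$ on the unit ball $B\subset\mathbb R^{p-1}$. Restricting to $\|y\|\le(2\beta)^{-1/2}$ and rescaling,
$$J(\beta)\ge c_p(2\beta)^{-(p-1)/2}\int_Be^{-Q(y)/4}dy .$$
Along each ray, $e^{-Q/4}$ decreases and $(1-\|y\|^2)^{-1/2}$ increases. Chebyshev's association inequality, applied with the radial density $(p-1)\rho^{p-2}$, gives
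$$J(1/2)\le c_p\int_0^1\frac{(p-1)\rho^{p-2}}{\sqrt{1-\rho^2}}\,d\rho\int_Be^{-Q(y)/4}dy\le2p\,c_p\int_Be^{-Q(y)/4}dy .$$
Substituting into (11),
$$\Pi_\infty(\Lambda\le t)\le2p\,(2\beta)^p\exp\{-(\beta-1/2)(s_1^2/2-t)\}.$$

At $s_1^2=4p$ and $t=0$, the right side is $2p\,e^{-c_1p}$, where
$$c_1=2\beta-1-\log(2\beta)>0 .$$
Hence there are small $\epsilon,c>0$ such that, for large $p$, the inequality $s_1^2\ge(4-\epsilon)p$ implies $\Pi_\infty(\Lambda\le cp)<e^{-cp}$.

We have $s_1/\sqrt p\to2$ in probability (Geman 1980), and $s_1$ is a 1-Lipschitz function of $G$. Gaussian concentration therefore gives $\Pr\{s_1^2<(4-\epsilon)p\}\le e^{-cp}$ for large $p$, after decreasing $c$ if necessary. Outside this event, $\Pi_\beta(\Lambda>cp|\mathbf D)>\gamma$ for all large $n$. Proposition 1 completes the proof.

(b) Let each observation consist of $N$ independent Gaussian blocks in $\mathbb R^d$, with identity covariance. Under $\theta=(j,u)$ with $\|u\|\le1$, block $j$ has mean $u$ and the other blocks have mean zero. The prior is uniform and the true $u$ is zero.

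Let $G_j$ be $n^{-1/2}$ times the sum of the $j$th blocks, and put $Y_j=\|G_j\|^2/2$. The $Y_j$ are i.i.d. Gamma$(d/2,1)$. Thus $\widehat L-L_n(\theta_0)\le\max_jY_j$, and $\max_jY_j/\log N\to1$ in probability as $N\to\infty$.

As $n\to\infty$, the posterior converges in total variation to a law that picks $j$ with probability proportional to $e^{Y_j}$. Under this law, $\Lambda$ equals $Y_j$ minus an independent $\chi_d^2/2$ variable.

For $0<x<1$, put $W(x)=\sum_je^{Y_j}I(Y_j\le x\log N)$. Its mean is $N(x\log N)^{d/2}/\Gamma(d/2+1)$, and its variance is at most $N^x$ times its mean. So $W(x)/\mathrm EW(x)\to1$ in probability.

Choose $1-1/\kappa<x_0<x<x'<1$, and then choose $d$ with $(x/x')^{d/2}<1-\gamma$. The limiting posterior mass of $\{Y_j\le x\log N\}$ is at most $W(x)/W(x')\to(x/x')^{d/2}$. Hence $\zeta_\gamma-L_n(\theta_0)>x_0\log N$ with probability tending to one, as first $n\to\infty$ and then $N\to\infty$.

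The event in the theorem requires
$$\kappa\{\zeta_\gamma-L_n(\theta_0)\}\le(\kappa-1)\max_jY_j+t .$$
Since $\kappa x_0>\kappa-1$, its probability tends to zero in the same iterated limit. ∎

**Proof of Theorem 5.** Take any sequence $\theta_{0,n}\in\Theta(c)$. By compactness and full support, the prior masses of balls of any fixed radius are bounded away from zero. Together with uniform continuity of $p_\theta$, this bounds $\pi(K\le\epsilon^2)$ away from zero uniformly in $n$, for each $\epsilon>0$. So (2) holds for some $\epsilon_n\to0$, and $\Theta_n=\{h\le\sqrt{\epsilon_n}\}$ satisfies (A1).

On the support of $P$ we have $|w_\theta|\le h(\theta)/\sqrt c$. Hence $PT_{\theta,\eta}=0$ on $\Theta_n$ for large $n$, and (A2) holds. Theorem 2 applies along every such sequence, which gives the uniform statement. ∎

**Proof of Theorem 6.** Weak convergence of mixing distributions implies pointwise convergence of the densities, and hence Hellinger convergence. This gives (B1). We now verify (B2).

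Let $\theta_0$ be supported on $[-A,A]$ with $A\ge1$. Let $h=h(\theta)>0$ be small, and put $M=A+3\sqrt{\log(1/h)}$. Then $P(|X|>M)\le2h^{9/2}$. For every $b>0$,
$$\theta(|\mu|>b)\le2P_\theta(|X|>b)\le4P(|X|>b)+4h^2.\tag{12}$$

*Step 1: The tails.* By (12), there is a fixed $b$ with $\theta([-b,b])\ge1/2$ for all small $h$. Since $p_\theta(x)/\phi(x)=\int e^{\mu x-\mu^2/2}\theta(d\mu)$, this implies $\ell_\theta(x)\ge-C(1+|x|)$ for all $x$. The Cauchy–Schwarz inequality gives
$$P\{T_{\theta,\eta}I(|X|>M)\}\le Ch^{9/4}=o(h^2).$$
It remains to show that $p_\theta/p_{\theta_0}\ge1-o(1)$ uniformly on $[-M,M]$.

*Step 2: Moments.* Let $\theta'$ be the unnormalized restriction of $\theta$ to $[-M,M]$. By (12), $\|p_{\theta'}-p_{\theta_0}\|_1\le3h$ for small $h$.

The Hermite polynomial $H_j(x)=\mathrm E(x+i\xi)^j$, with $\xi\sim N(0,1)$, satisfies $\int H_j(x)\phi(x-\mu)dx=\mu^j$. For $|\mu|\le M$, Minkowski's inequality gives
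$$\int H_j^2(x)\phi(x-\mu)\,dx\le(M+2\sqrt{2j})^{2j}.$$
By the Cauchy–Schwarz inequality, $\Delta_j=\int\mu^j\,d(\theta'-\theta_0)$ satisfies
$$|\Delta_j|\le\sqrt{6h}\,(M+2\sqrt{2j})^j.\tag{13}$$

*Step 3: A polynomial minorant.* Put $Y=AM+A^2/2$, and let $k$ be the least odd integer that is at least $e^2Y$. Since $k=O(M)$, (13) gives $\max_{j\le2k}|\Delta_j|\le h^{1/2-o(1)}$.

Let $E_k(y)=\sum_{i\le k}y^i/i!$. Because $k$ is odd, $e^y\ge E_k(y)$ for all real $y$. For $|y|\le Y$,
$$|e^y-E_k(y)|\le e^Y\{eY/(k+1)\}^{k+1}\le e^{-6Y}.$$
As a polynomial in $\mu$, $E_k(\mu x-\mu^2/2)$ has degree $2k$, and the absolute values of its coefficients sum to at most $e^{|x|+1/2}$. Therefore, for $|x|\le M$,
$$\frac{p_\theta(x)}{\phi(x)}\ge\int E_k(\mu x-\mu^2/2)\,\theta'(d\mu)\ge\frac{p_{\theta_0}(x)}{\phi(x)}-e^{-6Y}-e^{M+1/2}h^{1/2-o(1)} .$$
On this interval $p_{\theta_0}/\phi\ge e^{-Y}$, and $e^{M+Y}=h^{-o(1)}$. Thus
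$$p_\theta/p_{\theta_0}\ge1-e^{-5Y}-h^{1/2-o(1)}=1-o(1).$$
This proves (B2), and Corollary 1 applies. ∎

### 7.3 The lower-tail condition cannot be omitted

Let $m=\lceil2n/\log n\rceil$, and let $P=P_0$ be uniform on $\{1,\dots,m\}$. For $1\le j\le m$, let $P_j$ be uniform on the points other than $j$. Put the uniform prior on $\{0,\dots,m\}$. Then (A1) holds with $\Theta_n=\Theta$, and all Hellinger distances tend to zero.

Since $n\sim\frac12m\log m$, some point is unobserved with probability tending to one, by the coupon collector theorem. Every unobserved $j$ has
$$\Lambda_j=-n\log(1-1/m)\ge n/m\to\infty,$$
and every observed $j$ has zero likelihood. Hence $\Pi_\beta(\Lambda>t|\mathbf D)\to1$ in probability for all $\beta>0$ and $t\ge0$. By Proposition 1, the coverage tends to zero at every temperature.
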